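\documentclass[a4paper,oneside,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hscale=0.7,vscale=0.75]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\emptyword{\epsilon}
\newcommand\QQ{\mathbb{Q}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\sK{\mathsf{K}}
\newcommand\sP{\mathsf{P}}
\newcommand\fL{\mathfrak{L}}
\newcommand\fR{\mathfrak{R}}
\newcommand\rd{\mathrm{d}}
\DeclareMathOperator\Cyl{Cyl}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rema}{Remark}

\title[An elementary proof of the modal expansion]{Block-count constrained
  harmonic sums: an elementary proof of the modal expansion}
\author{Claude}
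\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Burnol has shown that the sum of the reciprocals of the integers containing a
  given block of digits exactly $k$ times is, as a function of $k\geq1$, an
  absolutely convergent sum of geometric sequences. His proof uses
  concentration estimates for singular measures and a Riesz basis in a Hardy
  space. We replace these by one application of the binomial theorem and a
  short induction on a triangular recurrence. His formulas for the coefficients
  then follow by linear algebra on polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Fix a radix $b\geq2$ and a word $w$ made of $p\geq1$ digits from
$\Sigma_b=\{0,\dots,b-1\}$. For a positive integer $n$, written in radix $b$
without leading zeros, let $k_w(n)$ count the possibly overlapping occurrences
of $w$ in $n$. Our subject is the dependence on $k$ of the \emph{block-Irwin
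  sums}
\begin{equation}
  I(b,w,k)=\sum_{n>0,\;k_w(n)=k}\frac1n\;.
\end{equation}

For a single digit, these series go back to Kempner \cite{kempner} and Irwin
\cite{irwin}, and Farhi \cite{farhi} found their limit as $k\to\infty$. The
limit for a general block is $b^p\log b$, by a theorem of Allouche, Hu, and
Morin \cite{ahm}. Burnol reproved these results by means of measures on the
unit interval \cite{burnolirwin,burnolblocks}. He then discovered the following
exact formula \cite[Th.~1]{burnolmodal}.

\begin{theo}[Burnol's modal expansion]\label{thm:main}
  Let $C(t)=1+\sum_v t^{p-|v|}$, where $v$ runs through the borders of $w$, and
  put
  \begin{equation}\label{eq:lambda}
    \lambda_j=1-\frac{1-b^{1-j}}{(1-b^{1-j})C(b^{-j})+b^{-pj}}\qquad(j\geq1).
  \end{equation}
  These rational numbers are positive and decrease strictly from $\lambda_1=1$
  to the limit $0$. There are numbers $\alpha_j$, depending only on $b$ and $w$,
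  for which
  \begin{equation}\label{eq:main}
    I(b,w,k)=b^p\log b+\sum_{j=2}^\infty\alpha_j\lambda_j^k\qquad(k\geq1),
  \end{equation}
  and the series converges absolutely for each $k\geq1$. For unbordered $w$,
  Equation~\eqref{eq:lambda} reduces to $\lambda_j=(b^{pj}-b^{pj-j+1}+1)^{-1}$.
\end{theo}

The only earlier proof known to us is that of \cite{burnolmodal}, on which the
sequel \cite{burnolkempner} about $k=0$ also relies. It expresses $I(b,w,k)$
through the iterates of a \emph{return operator} $\sK$, whose eigenvalues on
polynomials are the $\lambda_j$. The difficulty is the convergence of the
resulting expansion. To obtain it, Burnol constructs eigendistributions from a
family of singular measures, proves a concentration inequality for the moments
of these measures, and deduces from a perturbation theorem that the normalized
eigenpolynomials form a Riesz basis of a Hardy space.

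We prove Theorem~\ref{thm:main} without constructing these objects. The matrix
of $\sK$ is triangular, so each moment of the iterates is a \emph{finite}
combination of the sequences $(\lambda_j^k)_{k\geq0}$. It is enough to bound the
sum of the moduli of the coefficients, uniformly in the order of the moment. An
induction on the order does this (Proposition~\ref{prop:triang}), provided the
off-diagonal entries of the matrix are small compared with the gaps between
eigenvalues. These entries are explicit, and the binomial theorem shows that
they are small enough (Proposition~\ref{prop:matrix}).

These two propositions are our contribution. The setting in which we apply them
is Burnol's: we take from \cite{burnolmodal} the representation
\eqref{eq:IK}, the choice of the center $x_w$, the elementary bound
\eqref{eq:Delta}, and the remark that the poles of $f_{\cL}$ are far enough from
$x_w$. For $p=1$, that paper also writes each moment as a finite sum of
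geometric sequences. The combinatorics on words is due to Guibas and Odlyzko
\cite{go} and to R\'egnier and Szpankowski \cite{rs}. The triangular action of
such operators on polynomials appears, for finitely many affine maps, in Bandt
and Pe\~na \cite{bp}. Everything we need from these works is proved below.

After the notation and the proposition on recurrences, the paper has two parts.
Part~1 proves Theorem~\ref{thm:main}. Part~2 is a supplement, which recovers the
two more explicit forms of the expansion \cite[Th.~2 and~3]{burnolmodal},
including the case $k=0$ for a single digit. The Riesz basis property itself is
neither used nor reproved.

\tableofcontents

\section{Notation and preliminaries}

Words are finite strings of digits, $|g|$ is the length of the word $g$, and
$\emptyword$ is the empty word. Juxtaposition denotes concatenation, of words or
of sets of words. A \emph{border} of $w$ is a word $v$ with $0<|v|<p$ with which
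$w$ both begins and ends.

Let $n(g)$ be the integer with digits $g$, where $n(\emptyword)=0$, and set
\begin{equation}
  x(g)=b^{-|g|}n(g),\qquad \phi_g(z)=x(g)+b^{-|g|}z,\qquad
  \Cyl_g=\phi_g\bigl([0,1)\bigr).
\end{equation}
Then $0\leq x(g)\leq1-b^{-|g|}$ and $\phi_{gh}=\phi_g\circ\phi_h$. The
intervals $\Cyl_g$ and $\Cyl_h$ are disjoint unless one of $g$, $h$ is a prefix
of the other. We write $\eta(f)$ for the integral of $f$ against a measure
$\eta$.

\section{Triangular recurrences with a lacunary diagonal}

The convergence of the modal series will come from the next statement, in which
digits play no role.

\begin{prop}\label{prop:triang}
  Let $(\lambda_j)_{j\geq1}$ be any positive sequence with
  $\lambda_{j+1}\leq\lambda_j/2$. Suppose that complex numbers $v_{k;m}$ and
  $\kappa_{m,i}$ satisfy
  \begin{equation}\label{eq:rec}
    v_{k+1;m}=\lambda_{m+1}v_{k;m}+\sum_{i=0}^{m-1}\kappa_{m,i}v_{k;i}
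    \qquad(k,m\geq0),
  \end{equation}
  and that
  \begin{equation}
    V=\sup_m|v_{0;m}|<\infty,\qquad
    \theta_m=\sum_{i=0}^{m-1}\frac{|\kappa_{m,i}|}{\lambda_{i+1}}
    \xrightarrow[m\to\infty]{}0.
  \end{equation}
  Then there are numbers $a_{m,j}$ such that
  \begin{equation}\label{eq:finite}
    v_{k;m}=\sum_{j=1}^{m+1}a_{m,j}\lambda_j^k\quad(k,m\geq0),\qquad
    \sup_m\sum_{j=1}^{m+1}|a_{m,j}|<\infty.
  \end{equation}
\end{prop}
\begin{proof}
  Starting from $a_{0,1}=v_{0;0}$, define for $m\geq1$
  \begin{equation}\label{eq:amj}
    a_{m,j}=\sum_{i=j-1}^{m-1}\frac{\kappa_{m,i}\,a_{i,j}}{\lambda_j-\lambda_{m+1}}
    \quad(1\leq j\leq m),\qquad
    a_{m,m+1}=v_{0;m}-\sum_{j=1}^m a_{m,j}.
  \end{equation}
  The first formula says that the sums $\sum_j a_{m,j}\lambda_j^k$ satisfy
  Equation~\eqref{eq:rec}, and the second that they equal $v_{0;m}$ at $k=0$.
  So they equal $v_{k;m}$ for all $k$.

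  Let $S_m=\sum_j|a_{m,j}|$. In the first sum of Equation~\eqref{eq:amj} we have
  $j\leq i+1\leq m$, hence
  $\lambda_j-\lambda_{m+1}\geq\lambda_{i+1}-\lambda_{i+2}\geq\lambda_{i+1}/2$.
  Therefore, for $m\geq1$,
  \begin{equation}
    S_m\leq V+2\sum_{j=1}^m|a_{m,j}|
    \leq V+4\sum_{i=0}^{m-1}\frac{|\kappa_{m,i}|}{\lambda_{i+1}}S_i
    \leq V+4\theta_m\max_{i<m}S_i.
  \end{equation}
  Choose $m_0$ such that $\theta_m\leq1/8$ for $m>m_0$. By induction, no $S_m$
  exceeds $\max(2V,S_0,\dots,S_{m_0})$.
\end{proof}

\part{Return words and the modal expansion}

\section{Languages and generating functions}\label{sec:lang}

We use four sets of words:
\begin{itemize}
\item $\cF$, the words in which $w$ does not occur;
\item $\cL$, the words in which $w$ occurs exactly once, as a suffix;
\item $\cG$, the words $g$ such that $w$ occurs exactly twice in $wg$, as a
  prefix and as a suffix;
\item $\cR$, the words $r$ such that $w$ occurs in $wr$ only as a prefix.
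\end{itemize}
Cut a word after the last digit of each occurrence of $w$. This shows that the
words with exactly $k+1$ occurrences, $k\geq0$, are the products
\begin{equation}\label{eq:fact}
  \ell g_1\cdots g_k r\qquad(\ell\in\cL,\quad g_1,\dots,g_k\in\cG,\quad r\in\cR),
\end{equation}
and that the factors are unique. Let $F(t)$, $L(t)$, $G(t)$, $R(t)$ be the sums
of $t^{|g|}$ over the four sets.

\begin{prop}[\cite{go,rs}]\label{prop:gf}
  Let $D(t)=(1-bt)C(t)+t^p$. For $0<t\leq b^{-1}$,
  \begin{equation}
    R(t)=\frac1{D(t)}\;,\qquad L(t)=\frac{t^p}{D(t)}\;,\qquad
    G(t)=1-\frac{1-bt}{D(t)}\;.
  \end{equation}
\end{prop}
\begin{proof}
  A digit added at one end of a word creates at most one occurrence, located at
  that end. Hence
  \begin{equation}
    \begin{gathered}
      \{\emptyword\}\sqcup\cR\Sigma_b=\cR\sqcup\cG,\qquad
      \{\emptyword\}\sqcup\cF\Sigma_b=\cF\sqcup\cL,\\
      \{\emptyword\}\sqcup\Sigma_b\cF=\cF\sqcup w\cR.
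    \end{gathered}
  \end{equation}
  For $t<b^{-1}$ all four series converge, and we obtain
  \begin{equation}\label{eq:GL}
    G=1-(1-bt)R,\qquad L=1-(1-bt)F=t^pR.
  \end{equation}

  Let $\cC$ be the set of words $s$ such that $|s|<p$ and $ws$ ends with $w$. It
  consists of $\emptyword$ and of the $s$ with $w=vs$ for a border $v$, so its
  generating function is $C$. If $u\in\cF$, cutting $wu$ after its last
  occurrence of $w$ gives the unique factorization $u=sr$ with $s\in\cC$,
  $r\in\cR$. Conversely, any such $sr$ is a proper suffix of $wr$, and so lies in
  $\cF$. Thus $F=CR$, and Equation~\eqref{eq:GL} gives $DR=1$ and the three
  formulas. They extend to $t=b^{-1}$ by monotone convergence.
\end{proof}

In particular $R(b^{-1})=b^p$ and $L(b^{-1})=G(b^{-1})=1$. No word of $\cG$ is
a prefix of another, so the intervals $\Cyl_g$, $g\in\cG$, partition $[0,1)$ up
to a null set. The same is true for $\cL$.

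The numbers in Equation~\eqref{eq:lambda} are
\begin{equation}
  \lambda_j=G(b^{-j})=\sum_{g\in\cG}b^{-j|g|}.
\end{equation}
So $\lambda_1=1$, and $0<\lambda_{j+1}\leq\lambda_j/b$ because
$\emptyword\notin\cG$. For unbordered $w$ we have $C=1$ and
$G(t)=t^p/(1-bt+t^p)$. This proves all the assertions of Theorem~\ref{thm:main}
about the $\lambda_j$.

\section{The return operator on centered monomials}

For $f$ continuous on $[0,1]$, let
\begin{equation}
  \sK f=\sum_{g\in\cG}b^{-|g|}f\circ\phi_g.
\end{equation}
The weights have sum $1$, so $\sK$ does not increase the supremum norm. The
partition by the $\Cyl_g$ shows that $\int_0^1\sK f=\int_0^1f$.

Let $\tau$ be the least length of a word of $\cG$. As $w$ occurs at least twice
in $ww$, some prefix of $w$ is in $\cG$, so $\tau\leq p$. Let $g_w$ be the suffix
of $w$ of length $\tau$. Every $g\in\cG$ ends with $g_w$, since $wg$ ends with
$w$ and $|g|\geq\tau$. In particular $g_w$ is the only shortest word of $\cG$.
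Let $x_w=x(g_w)/(1-b^{-\tau})\in[0,1]$ be the fixed point of $\phi_{g_w}$.

\begin{prop}\label{prop:matrix}
  Let $\rho>1$ and $e_m(z)=\rho^{-m}(z-x_w)^m$ for $m\geq0$. Then
  \begin{equation}\label{eq:Kem}
    \sK e_m=\lambda_{m+1}e_m+\sum_{i=0}^{m-1}\kappa_{m,i}e_i,
    \quad\text{with}\quad
    \sum_{i=0}^{m-1}\frac{|\kappa_{m,i}|}{\lambda_{i+1}}
    \leq b^\tau\Bigl(\frac{1+\rho^{-1}}2\Bigr)^m.
  \end{equation}
\end{prop}
\begin{proof}
  For $g\in\cG$, write $g=g'g_w$ and $t_g=b^{-|g'|}=b^{\tau-|g|}$. The
  displacement $\Delta_g=\phi_g(x_w)-x_w$ equals
  $\phi_{g'}(x_w)-x_w=x(g')-(1-t_g)x_w$. This is a difference of two numbers from
  $[0,1-t_g]$, so
  \begin{equation}\label{eq:Delta}
    |\Delta_g|\leq1-t_g.
  \end{equation}
  As $e_m\circ\phi_g=(b^{-|g|}e_1+\Delta_g/\rho)^m$, the coefficient of $e_i$ in
  $\sK e_m$ is
  \begin{equation}
    \kappa_{m,i}=\binom mi\sum_{g\in\cG}b^{-(i+1)|g|}
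    \Bigl(\frac{\Delta_g}{\rho}\Bigr)^{m-i}\qquad(0\leq i\leq m).
  \end{equation}
  For $i=m$ this is $\lambda_{m+1}$. For $i<m$ the term $g=g_w$ vanishes.
  Moreover $\lambda_{i+1}\geq b^{-(i+1)\tau}$, so
  $b^{-(i+1)|g|}\leq\lambda_{i+1}t_g^{i+1}$. The binomial theorem now gives
  \begin{equation}
    \sum_{i=0}^{m-1}\frac{|\kappa_{m,i}|}{\lambda_{i+1}}
    \leq\sum_{g\neq g_w}t_g\Bigl(t_g+\frac{1-t_g}\rho\Bigr)^m.
  \end{equation}
  For $g\neq g_w$ we have $t_g\leq1/2$, so the quantity in parentheses is at
  most $(1+\rho^{-1})/2$. Finally $\sum_{g\in\cG}t_g=b^\tau$.
\end{proof}

\begin{prop}\label{prop:expansion}
  Let $\eta$ be a finite positive measure on $[0,1]$, and let $f$ be holomorphic
  in a disk with center $x_w$ and radius greater than $1$. There are numbers
  $\beta_j$ with $\sum_j|\beta_j|<\infty$ such that
  \begin{equation}
    \eta(\sK^kf)=\sum_{j=1}^\infty\beta_j\lambda_j^k\quad(k\geq0),\qquad
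    \beta_1=\eta(1)\int_0^1f.
  \end{equation}
\end{prop}
\begin{proof}
  Take $\rho>1$ smaller than the radius. The Taylor series of $f$ reads
  $f=\sum_m\gamma_me_m$, with $\sum_m|\gamma_m|<\infty$ and $|e_m|\leq1$ on
  $[0,1]$. By Proposition~\ref{prop:matrix}, the moments
  $v_{k;m}=\eta(\sK^ke_m)$ satisfy the hypotheses of
  Proposition~\ref{prop:triang}. Hence
  \begin{equation}\label{eq:double}
    \eta(\sK^kf)=\sum_{m=0}^\infty\gamma_mv_{k;m}
    =\sum_{m=0}^\infty\sum_{j=1}^{m+1}\gamma_ma_{m,j}\lambda_j^k,
    \qquad\sum_{m,j}|\gamma_ma_{m,j}|<\infty.
  \end{equation}
  We may therefore sum over $m$ first, and take
  $\beta_j=\sum_{m\geq j-1}\gamma_ma_{m,j}$.

  Integrating the identity in Equation~\eqref{eq:Kem} over $[0,1]$ gives
  $(1-\lambda_{m+1})\int_0^1e_m=\sum_{i<m}\kappa_{m,i}\int_0^1e_i$. This is the
  recurrence~\eqref{eq:amj} for $j=1$. Since $a_{0,1}=\eta(1)$, we get
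  $a_{m,1}=\eta(1)\int_0^1e_m$ for all $m$, whence the value of $\beta_1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $\cL_+$ consist of the words of $\cL$ with a non-zero first digit, and put
\begin{equation}
  f_{\cL}(z)=\sum_{\ell\in\cL_+}\frac1{n(\ell)+z}\;,\qquad
  \eta_0=\sum_{r\in\cR}b^{-|r|}\delta_{x(r)}.
\end{equation}
The measure $\eta_0$ has mass $R(b^{-1})=b^p$. From $n(\ell)\geq b^{|\ell|-1}$ we
get $\sum_{\ell\in\cL_+}1/n(\ell)\leq b$, so $f_{\cL}$ is holomorphic away from
the points $-n(\ell)$. If $x_w>0$, these are at distance at least $1+x_w>1$ from
$x_w$. If $x_w=0$, then $g_w$, and hence every $\ell\in\cL_+$, ends with the digit
$0$, and the distance is at least $b$. In both cases
Proposition~\ref{prop:expansion} applies to $f_{\cL}$.

For $\ell\in\cL_+$ and any word $s$, we have
$1/n(\ell s)=b^{-|s|}/(n(\ell)+x(s))$. We take $s=g_1\cdots g_kr$, so that
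$x(s)=\phi_{g_1}\circ\dots\circ\phi_{g_k}(x(r))$, and sum over the
factorizations~\eqref{eq:fact}. This gives
\begin{equation}\label{eq:IK}
  I(b,w,k+1)=\sum_{s\in\cG^k\cR}b^{-|s|}f_{\cL}(x(s))=\eta_0(\sK^kf_{\cL})
  \qquad(k\geq0).
\end{equation}
By Proposition~\ref{prop:expansion}, $I(b,w,k)=\sum_{j\geq1}\beta_j\lambda_j^{k-1}$
for all $k\geq1$, with $\sum_j|\beta_j|<\infty$. The intervals $\Cyl_\ell$,
$\ell\in\cL_+$, partition $[b^{-1},1)$ up to a null set, so
\begin{equation}
  \beta_1=b^p\sum_{\ell\in\cL_+}\int_0^1\frac{\rd x}{n(\ell)+x}
  =b^p\sum_{\ell\in\cL_+}\int_{\Cyl_\ell}\frac{\rd t}t=b^p\log b.
\end{equation}
Setting $\alpha_j=\beta_j/\lambda_j$, we obtain Equation~\eqref{eq:main} with
absolute convergence. Theorem~\ref{thm:main} is proved.\qed

\part{Explicit forms of the modal expansion}

\section{The left and right modal coefficients}

We recall the objects in terms of which \cite{burnolmodal} expresses the
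coefficients. No estimate for them will be needed.

The operator $\sK$ is triangular on polynomials, with distinct diagonal entries.
So for each $m\geq0$ there is a unique monic polynomial $\cB_m$ of degree $m$ with
$\sK\cB_m=\lambda_{m+1}\cB_m$. For $j\geq1$, draw independent words
$Y_1,Y_2,\dots$ from $\cG$, giving $g$ the probability $b^{-j|g|}/\lambda_j$. Let
$\nu_j$ be the law of the real number with radix-$b$ expansion
$0.Y_1Y_2\dots$, and let
\begin{equation}
  \sigma_j(f)=\frac{\nu_j(f^{(j-1)})}{(j-1)!}\;.
\end{equation}
Separating $Y_1$ from the later words gives, for bounded Borel functions $h$,
\begin{equation}\label{eq:selfsim}
  \lambda_j\nu_j(h)=\sum_{g\in\cG}b^{-j|g|}\nu_j(h\circ\phi_g).
\end{equation}

\begin{theo}[Modal coefficients; cf.\ {\cite[Th.~3]{burnolmodal}}]\label{thm:coef}
  The numbers constructed in Proposition~\ref{prop:expansion} are
  $\beta_j=\sigma_j(f)\,\eta(\cB_{j-1})$. In particular, with
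  $\fL_j=\sigma_j(f_{\cL})$ and $\fR_j=\eta_0(\cB_{j-1})$, we have the absolutely
  convergent expansion
  \begin{equation}\label{eq:LR}
    I(b,w,k)=\sum_{j=1}^\infty\fL_j\,\lambda_j^{k-1}\,\fR_j\qquad(k\geq1).
  \end{equation}
\end{theo}
\begin{proof}
  For a polynomial $P$, Equation~\eqref{eq:selfsim} with $h=P^{(j-1)}$ reads
  $\lambda_j\sigma_j(P)=\sigma_j(\sK P)$. So $\sigma_j(\cB_m)=0$ for $m\neq j-1$,
  while $\sigma_j(\cB_{j-1})=1$ as $\cB_{j-1}$ is monic. It follows that
  $e_m=\sum_{j=1}^{m+1}\sigma_j(e_m)\cB_{j-1}$, and
  \begin{equation}
    \eta(\sK^ke_m)=\sum_{j=1}^{m+1}\sigma_j(e_m)\,\eta(\cB_{j-1})\,\lambda_j^k
    \qquad(k\geq0).
  \end{equation}
  Geometric sequences with distinct ratios are linearly independent, so
  $a_{m,j}=\sigma_j(e_m)\eta(\cB_{j-1})$ in Equation~\eqref{eq:double}. The Taylor
  series of $f$ and each of its derivatives converge uniformly on $[0,1]$. Hence
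  $\sum_{m\geq j-1}\gamma_m\sigma_j(e_m)=\sigma_j(f)$, which gives $\beta_j$.
\end{proof}

\section{A single digit, including \texorpdfstring{$k=0$}{k=0}}

Let $w$ be a digit $d$. Then $\cR$ is the set of words without $d$,
$\cL=\cG=\cR d$, $x_w=d/(b-1)$ and $\lambda_j=(b^j-b+1)^{-1}$. Define
\begin{equation}
  c_j=(-1)^{j-1}\cB_{j-1}(-d),\qquad
  F_j=\int_{[b^{-1},1)}\frac{\rd\nu_j(x)}{x^j}\;,
\end{equation}
and let $F_j^*$ be the same integral taken over $[b^{-1},1)\setminus\Cyl_d$. Thus
$F_j^*=F_j$ if $d=0$.

\begin{theo}[Irwin sums; cf.\ {\cite[Th.~2]{burnolmodal}}]\label{thm:digit}
  With absolute convergence,
  \begin{equation}\label{eq:digit}
    I(b,d,k)=b\sum_{j=1}^\infty c_jF_j\lambda_j^{k+1}\quad(k\geq1),\qquad
    I(b,d,0)=b\sum_{j=1}^\infty c_jF_j^*\lambda_j.
  \end{equation}
\end{theo}
\begin{proof}
  Take independent digits, equal to $d$ with probability $b^{-j}/\lambda_j$ and to
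  each other value with probability $b^{-j}$. Cutting after each $d$ produces
  independent words distributed as $Y_1,Y_2,\dots$. So $\nu_j$ is the law of the
  number with these digits, and it has no atoms.

  Equation~\eqref{eq:selfsim} with $h(x)=x^{-j}\mathbf{1}_{[b^{-1},1)}(x)$ gives
  \begin{equation}
    \lambda_jF_j=\sum_{\ell\in\cL_+}\int_0^1\frac{\rd\nu_j(x)}{(n(\ell)+x)^j}
    =(-1)^{j-1}\fL_j.
  \end{equation}
  As $\phi_{rd}(-d)=x(r)$, every polynomial $P$ satisfies
  $\eta_0(P)=b\,(\sK P)(-d)$. Hence $\fR_j=(-1)^{j-1}b\lambda_jc_j$, and
  Equation~\eqref{eq:LR} becomes the formula for $k\geq1$.

  For $k=0$ and $d>0$, we have $I(b,d,0)=\eta_0(f)$ with
  $f(z)=\sum_{a\in\Sigma_b\setminus\{0,d\}}(a+z)^{-1}$. Conditioning on the first
  digit gives $\sigma_j(f)=(-1)^{j-1}F_j^*$. Since $x_w>0$,
  Proposition~\ref{prop:expansion} and Theorem~\ref{thm:coef} apply to $f$, and
  give the formula.

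  For $k=d=0$, the integers $n(\ell)$, $\ell\in\cL_+$, are the $bn$ where $n>0$ has
  no zero digit. So $I(b,0,0)=bf_{\cL}(0)$. The same two results, now with
  $\eta=b\delta_0$, show that this equals
  $b\sum_j\fL_j\cB_{j-1}(0)=b\sum_jc_jF_j\lambda_j$.
\end{proof}

\begin{rema}
  In \cite{burnolmodal} the $c_j$ are characterized by the validity of the first
  formula in Equation~\eqref{eq:digit} as an asymptotic expansion for
  $k\to\infty$. They coincide with ours, because $F_j>0$ and the terms with $j>J$
  have sum $O(\lambda_{J+1}^k)$. Their membership in $\QQ(b)[d]$ can also be read
  from our definition. Indeed, with $\sP_af=f\circ\phi_a$, the identity
  $\cG=\cR d$ gives $\sK=\sP_d\bigl(b-\sum_{a\neq d}\sP_a\bigr)^{-1}$. In the
  basis $(z^m)$, both $\sP_d$ and $b-\sum_{a\neq d}\sP_a$ are triangular over
  $\QQ(b)[d]$, by the formulas for power sums, with non-zero diagonal entries in
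  $\QQ(b)$. So the same holds for $\sK$, and the $\cB_m$ have their coefficients in
  $\QQ(b)[d]$.
\end{rema}

\end{document}
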